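\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Map}{\op{Map}}
\newcommand{\supp}{\op{supp}}
\newcommand{\gr}{\op{gr}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\gb}[1]{{\mathbb{#1}}}
\newcommand{\qu}[1]{{\widetilde{#1}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
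\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\punkt}{\par\medskip\refstepcounter{subsubsection}%
  \noindent{\bf \thesubsubsection.\ }}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\epf}{\ \hfill$\Box$\par}

\begin{document}
\title{Quantizations of Fourier--Mukai transforms between complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Complex spaces with equivalent derived categories are expected to have
the same deformation theory. For ordinary deformations this is false:
a commutative deformation on one side is often matched with a gerby or
non-commutative one on the other. The expectation should therefore be
formulated for quantizations by stacks of algebroids.

Arinkin, Block and Pantev \cite{ABP} proved that a fully faithful
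integral transform between complex manifolds follows every
quantization of its target, provided that its kernel is a single
coherent sheaf. Such transforms are not closed under composition, and
the case of a complex of sheaves is left open in
\cite[Section~1.4]{ABP}. We settle this case. We also remove the
smoothness assumption, and we replace full faithfulness by a condition
on skyscraper sheaves in degrees at most three.

\subsection{Results}

Let $X$ and $Y$ be complex spaces. They may be singular, non-reduced
or non-compact. Let $P\in D^-_{coh}(X\times Y)$ have support proper
over $Y$, let $\Phi$ be the integral transform from $Y$ to $X$ with
kernel $P$, and put $P_y=\Phi(\C_y)$. Our hypothesis is the following.

\medskip
\noindent
$(*)$ \ {\it For every $y\in Y$, the map
$\Phi:\Ext^i_Y(\C_y,\C_y)\to\Ext^i_X(P_y,P_y)$ is bijective for all
integers $i\le 2$ and injective for $i=3$.}

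\medskip
\noindent
Every fully faithful transform satisfies $(*)$. Quantizations of
singular spaces are defined in Section~\ref{ss:quant}; on manifolds
they are exactly the $\star$-quantizations of \cite{ABP}.

\medskip
\noindent
{\bf Theorem A.} {\it Assume $(*)$, and let $\gb{X}$ be a quantization
of $X$ over an Artinian local $\C$-algebra $R$. Then:
\begin{itemize}
\item there are a quantization $\gb{Y}$ of $Y$ and a deformation
$\qu{P}\in D^-_{coh}(\gb{X}\times\gb{Y}^{op})$ of $P$;
\item the pairs $(\gb{Y},\qu{P})$ form a contractible $2$-groupoid.
\end{itemize}}

\noindent
{\bf Theorem B.} {\it Assume that $\supp P$ is also proper over $X$,
and that $\Phi$ is a fully faithful functor
$D^b_{coh}(Y)\to D^b_{coh}(X)$. Then:
\begin{itemize}
\item the transform $\qu\Phi:D^b_{coh}(\gb{Y})\to D^b_{coh}(\gb{X})$
with kernel $\qu{P}$ is fully faithful;
\item when $\Phi$ is an equivalence, so is $\qu\Phi$, and
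$\gb{X}\mapsto\gb{Y}$ is an equivalence between the $2$-groupoids of
quantizations of $X$ and of $Y$ over $R$.
\end{itemize}}

The range of degrees in $(*)$ cannot be shortened. In
Section~\ref{ss:example} we construct a kernel for which the maps in
$(*)$ are bijective for $i\le2$, and a commutative deformation of the
smooth projective variety $X$ for which no pair $(\gb{Y},\qu{P})$
exists. For manifolds we also obtain a quantized kernel and a
quantized equivalence over $\C[[\hbar]]$, in the setting of DQ-modules
(Corollary~\ref{cor:DQ}).

\subsection{Organization of the paper}

Section~\ref{sec:results} gives the definitions and reduces Theorem~A
to two statements, one in deformation theory and one about cohomology.
Section~\ref{sec:gen} sets up the sheaves of algebras that we use. The
first statement is proved in Section~\ref{sec:defo}. The second is
proved in Section~\ref{sec:coho}, which begins with the example just
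mentioned and ends with Theorem~B and its formal version.

\subsection{Relation to other works}

The closest result is \cite[Theorems~A and~B]{ABP}. It covers the case
where $X$ and $Y$ are smooth, $P$ is a sheaf and $\Phi$ is fully
faithful. Before it, Toda \cite{Toda} treated equivalences of smooth
projective varieties to first order, and Ben-Bassat, Block and Pantev
\cite{BBP} treated complex tori. For dg algebras, the analogous
statement about Hochschild complexes is due to Keller \cite{Keller}.
More recent work deals with commutative deformations of Calabi--Yau
varieties \cite{Mor,Rie}, with the McKay correspondence of type $A_n$
\cite{Kaw}, and with non-formal deformations of tori \cite{AB}. Petit
\cite{Petit} showed that a given DQ-kernel on compact manifolds is
fully faithful, or an equivalence, if its reduction is. Our proofs
that these two properties persist follow \cite{ABP} and \cite{Petit}.
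The new content is the existence and uniqueness of the kernel.
Quantizations of singular analytic spaces were studied to low order by
Palamodov \cite{Pal}.

The division of the proof into two parts is taken from \cite{ABP}. So
is the idea of removing obstructions by passing from $\cO_Y$ to a
larger bimodule, which in \cite{ABP} is the sheaf of differential
operators. That sheaf behaves badly on singular spaces. We use instead
all coherent bimodules supported on the diagonal, and we enlarge them
one obstruction at a time, as in Grothendieck's theory of effaceable
functors. Other borrowed tools are credited where they appear.

\subsection{Extensions and generalizations}

The transform $\Phi$ is not required to preserve bounded complexes.
For instance, Theorem~A applies to the derived pullback along a
resolution $X\to Y$ of rational singularities.

Condition $(*)$ is strictly weaker than full faithfulness, even for
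sheaves on manifolds. Let $X$ be an ample divisor in an abelian
variety $A$ of dimension $g\ge4$, let $Y$ be the dual of $A$, and let
$P$ be the restriction of the Poincar\'e bundle. The maps in $(*)$ are
the restrictions $H^i(A,\cO)\to H^i(X,\cO)$. They are bijective for
$i\le g-2$, injective for $i=g-1$ and zero for $i=g$.

We keep the assumption of \cite{ABP} that $\supp P$ is proper over
$Y$. All our deformations are infinitesimal or formal, and we make no
claim about convergence.

\subsection{Notation}

\punkt Complex spaces are Hausdorff, second countable and
finite-dimensional. We write $Z=X\times Y$, with projections $p_X$ and
$p_Y$. Except in Section~\ref{ss:formal}, $(R,\m)$ is an Artinian
local $\C$-algebra with residue field $\C$.

\punkt Derived categories are regarded as stable $\infty$-categories,
with mapping spaces $\Map$. They satisfy descent for open covers. The
support of a complex is the closure of the union of the supports of
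its cohomology sheaves. The subscript $coh$ means coherent cohomology,
and $comp$ means coherent cohomology and compact support. By Grauert's
theorem,
\[
\Phi(F)=\RR p_{X*}(P\otimes^\LL p_Y^*F)
\]
defines a functor $D^-_{comp}(Y)\to D^-_{comp}(X)$. If $\supp P$ is
proper over $X$, it also defines a functor
$D^-_{coh}(Y)\to D^-_{coh}(X)$.

\section{Formulation of main results}\label{sec:results}

\subsection{Quantizations of complex spaces}\label{ss:quant}

A sheaf of Fr\'echet algebras is a sheaf of $\C$-algebras with a
Fr\'echet topology on each space of sections, such that products and
restrictions are continuous. For stacks of algebroids and their
modules we refer to \cite{KS} and \cite[Section~2.1]{ABP}.

\punkt\label{def:quant} {\bf Definition.} {\it A {\bf neutralized
quantization} of $Y$ is a sheaf $B$ of flat $R$-algebras, together
with an isomorphism $B/\m B\simeq\cO_Y$, which locally admits the
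structure of a sheaf of Fr\'echet algebras.

A {\bf quantization} of $Y$ is an $R$-linear stack of algebroids
$\gb{Y}$, together with an equivalence between its reduction modulo
$\m$ and the stack of line bundles, such that each
$\sEnd_{\gb{Y}}(\alpha)$ is a neutralized quantization.}

\punkt\label{p:local} The topology is not an extra datum: it is
unique, and homomorphisms are automatically continuous
(Lemma~\ref{lem:thick}). Flat deformations of $Y$ as a complex space
are quantizations. On a manifold we recover the $\star$-quantizations
(Proposition~\ref{prop:star}).

Quantizations of open subsets form a $2$-stack on $Y$, with the usual
local description. Locally, a quantization comes from a neutralized
one, and a $1$-isomorphism comes from an isomorphism of $R$-algebras
$\phi:B_1\to B_2$ over $\cO_Y$. A $2$-isomorphism from $\phi$ to
$\phi'$ is a section $u\in1+\m B_2$ such that $\phi'=u\phi u^{-1}$.

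\punkt The product $\gb{X}\times\gb{Y}^{op}$ is constructed in
Section~\ref{ss:products}. It is an $R$-flat algebroid with reduction
$\cO_Z$. For any such algebroid, $i_*$ denotes restriction of scalars
from the reduction. Its left adjoint is $\LL i^*=\C\otimes^\LL_R(-)$.

A {\bf deformation} of $P$ is an object
$\qu{P}\in D^-(\gb{X}\times\gb{Y}^{op})$ with an isomorphism
$\LL i^*\qu{P}\simeq P$. A composition series of $R$ exhibits $\qu{P}$
as an iterated extension of copies of $i_*P$. Hence $\qu{P}$ has
coherent cohomology and the same support as $P$. It is bounded if $P$
is bounded, and it is an $R$-flat sheaf if $P$ is a sheaf.

\subsection{Theorems A and B}

Theorem~A is the following statement.

\punkt\label{thm:main} {\bf Theorem.} {\it Let $P\in D^-_{coh}(Z)$
have support proper over $Y$ and satisfy $(*)$. For every quantization
$\gb{X}$ of $X$, the $\infty$-groupoid of pairs $(\gb{Y},\qu{P})$,
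where $\gb{Y}$ is a quantization of $Y$ and $\qu{P}$ is a deformation
of $P$ on $\gb{X}\times\gb{Y}^{op}$, is contractible.}

\medskip\noindent
Theorem~B is contained in the next statement.

\punkt\label{thm:FM} {\bf Theorem.} {\it Let $(\gb{Y},\qu{P})$ be as
in Theorem~\ref{thm:main}. Let $\sD$ be $D^b_{comp}$ or $D^-_{comp}$;
if $\supp P$ is proper over $X$, we also allow $D^b_{coh}$ and
$D^-_{coh}$.
\begin{itemize}
\item[\bf(a)] If $\Phi$ is a fully faithful functor, or an
equivalence, $\sD(Y)\to\sD(X)$, then the same holds for
$\qu\Phi:\sD(\gb{Y})\to\sD(\gb{X})$.
\item[\bf(b)] If $\supp P$ is proper over $X$ and $\Phi$ is an
equivalence $D^b_{coh}(Y)\to D^b_{coh}(X)$, then
$\gb{X}\mapsto\gb{Y}$ is an equivalence of $2$-groupoids.
\end{itemize}}

\subsection{Plan of proof of Theorem A}

\punkt A {\bf diagonal bimodule} on an open set $U\subset Y$ is a
coherent $\cO_{U\times U}$-module $M$ supported on the diagonal
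$\Delta$. We also regard it as a sheaf on $U$, on which the first
factor acts on the left and the second on the right. Let $\cI$ be the
ideal of $\Delta$. Convolution gives
\[
P\circ M=\RR p_{13*}(p_{12}^*P\otimes^\LL p_{23}^*M)\in
D^-_{coh}(X\times U).
\]
Since $P\circ\cO_\Delta=P$, we obtain maps
\[
\chi:\Ext^i_{U\times U}(\cO_\Delta,M)\longrightarrow
\Ext^i_{X\times U}(P,P\circ M).
\]

\punkt\label{thm:vanishing} {\bf Theorem.} {\it Let $P$ be as in
Theorem~\ref{thm:main}, and let $M$ be a diagonal bimodule on an open
set $U'\subset Y$. Then $\chi$ is bijective for all $i\le2$ over every
Stein open set $U\Subset U'$.}

\punkt\label{thm:obstr} {\bf Theorem.} {\it If $P$ satisfies the
conclusion of Theorem~\ref{thm:vanishing}, then it satisfies the
conclusion of Theorem~\ref{thm:main}.}

\medskip\noindent
Together these give Theorem~\ref{thm:main}. To prove
Theorem~\ref{thm:obstr}, we extend a given pair by one order in three
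steps. We first lift its algebra to a large thickening of $Y$, which
need not be flat over $R$. We then enlarge this thickening until the
kernel lifts. Finally, a universal property of the given pair cuts out
a flat subalgebra over which the lifted kernel is defined.

\section{Generalities}\label{sec:gen}

\subsection{Thickenings}

\punkt {\bf Definition.} {\it A {\bf thickening} of $Y$ is a sheaf $C$
of $R$-algebras with a surjection of $R$-algebras $C\to\cO_Y$, where
$\m\cO_Y=0$, such that locally:
\begin{itemize}
\item[\rm(i)] there are two-sided ideals
$C=N_0\supset N_1\supset\dots\supset N_r=0$, where $N_1$ is the kernel
of $C\to\cO_Y$, such that $N_1N_j+[C,N_j]\subset N_{j+1}$ and
$N_j/N_{j+1}$ is a coherent $\cO_Y$-module;
\item[\rm(ii)] $C$ admits the structure of a sheaf of Fr\'echet
algebras.
\end{itemize}
Morphisms of thickenings are homomorphisms of $R$-algebras over
$\cO_Y$.}

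\medskip\noindent
A neutralized quantization $B$ is a thickening, with $N_j=\m^jB$. In
this section all open sets are small enough for (i) and (ii) to hold.

\punkt\label{lem:thick} {\bf Lemma.} {\it Let $C$ be a thickening.
\begin{itemize}
\item[\bf(a)] The sheaf of rings $C$ is coherent. Its coherent modules
are the iterated extensions of coherent $\cO_Y$-modules, so they are
acyclic on Stein open sets.
\item[\bf(b)] Each stalk $C_y$ is a Noetherian local ring whose
maximal ideal $\n$ has the Artin--Rees property. In particular,
finitely generated modules are $\n$-adically separated, and completion
is exact on them.
\item[\bf(c)] Coherent left ideals are closed. If a quotient $G=L/L'$
of two such ideals is an $\cO_Y$-module, then $L\to G$ is continuous
for the usual topology of $G$. All morphisms of thickenings are
continuous.
\end{itemize}}

\pf (a) The kernel of a map from $C^k$ to a coherent $\cO_Y$-module is
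an extension of a coherent $\cO_Y$-module by $N_1^{\oplus k}$, so it
is of finite type. Thus coherent $\cO_Y$-modules are coherent over
$C$, and so are their iterated extensions, including $C$. Conversely,
a coherent module $L$ is filtered by the submodules $N_1^jL$.

(b) By (i), $C_y$ is Noetherian and local. List generators of
$N_{r-1}$, then lifts of generators of $N_{r-2}/N_{r-1}$, and so on,
ending with lifts of generators of the maximal ideal of $\cO_{Y,y}$.
This sequence generates $\n$, and each term is central modulo the
earlier ones. An ideal with such generators has the Artin--Rees
property \cite[Section~4.2]{MR}.

(c) We first show that $\tau:C(U)\to C_y/\n^k$ is continuous for
$y\in U$. Shrink $U$ so that it is Stein and $y$ is the only common
zero of functions $z_j$, with lifts $b_j\in C(U)$. For a coherent
$\cO_Y$-module $G$, the subspace $\sum z_j^kG(U)$ has finite
codimension in $G(U)$. By (i) and (a), $\sum C(U)b_j^k$ has finite
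codimension in $C(U)$. It is the image of a continuous map of
Fr\'echet spaces, and is therefore closed. Since $\ker\tau$ contains
it, $\tau$ is continuous.

By (b), $L(U)$ is the intersection of the closed subspaces
$\tau^{-1}((L_y+\n^k)/\n^k)$ over all $y$ and $k$. By the Artin--Rees
property, the maps $L(U)\to G_y/\n^kG_y$ are continuous. The maps
$G(U)\to G_y/\n^kG_y$ are continuous and separate points. So
$L(U)\to G(U)$ has closed graph and is continuous. The same argument
applies to a morphism of thickenings, because it is local on
stalks.\epf

\punkt\label{p:quot} Let $Y'\subset Y$ be a closed subspace, let $N'$
be the kernel of $C\to\cO_{Y'}$, and let $L$ be a coherent two-sided
ideal with $(N')^k\subset L\subset N'$. Then $C/L$ is a thickening of
$Y'$. For (i), refine the chain $N_j$ by powers of the ideal of $Y'$.
For (ii), use the quotient topology on Stein open sets.

An {\bf extension} of a thickening $B$ by a diagonal bimodule $M$ is a
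surjection of thickenings $C\to B$ whose kernel is identified with $M$
as a $C$-bimodule. The trivial extension $B\oplus M$ is a thickening,
because $M$ is filtered by the $\cI^jM$. Extensions can be pulled back
along morphisms $B'\to B$. They can be pushed out along maps
$M\to M'$, the pushout being $(C\oplus M')/M$.

\subsection{Functional calculus}

We need an analytic form of Kapranov's noncommutative affine space
\cite{Kap}. Such sheaves appear in \cite{Dosi,PT}; here is a direct
construction.

\punkt Write $T=\C\langle z_1,\dots,z_n\rangle=U(\g)$, where $\g$ is
the free Lie algebra, and put $\g'=[\g,\g]$. Give a bracket of length
$k$ the weight $k-1$. Let $F^j\subset T$ be spanned by the products of
brackets of total weight at least $j$. The
Poincar\'e--Birkhoff--Witt theorem identifies
\[
\C[z]\otimes W_d\simeq T/F^{d+1},\qquad
z^\alpha\otimes w\mapsto z_1^{\alpha_1}\cdots z_n^{\alpha_n}w,
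\]
where $W_d$ is the image of $U(\g')$, a finite-dimensional algebra.

Put $e(a)=e^{a_1z_1}\cdots e^{a_nz_n}$, a formal series in $a$. The
Campbell--Hausdorff formula gives
\[
e(a)\,w\,e(a')\,w'=e(a+a')\,c_{w,w'}(a,a'),
\]
where $c_{w,w'}$ is a polynomial with values in $W_d$. Comparing
coefficients shows that the product on $\C[z]\otimes W_d$ is
bidifferential. For $V\subset\C^n$ open, it therefore extends to
$\cF_d=\cO_V\otimes W_d$. By density of polynomials, $\cF_d$ is
associative and the filtration induced by $F^j$ satisfies (i). Thus
$\cF_d\otimes R$ is a thickening of $V$.

\punkt\label{p:kill} Suppose that an algebra has a chain of ideals of
length $r$ satisfying the inclusions in (i). A bracket of weight $j$
lies in $N_j$, and $N_1^r=0$. So every homomorphism from $T$ to this
algebra kills $F^{d+1}$ when $d\ge r^2$.

\punkt\label{lem:calculus} {\bf Lemma.} {\it Let $Y\subset V$ be a
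closed subspace, let $B$ be a neutralized quantization of $Y$, and let
$b_j\in B(Y)$ lift $z_j|_Y$. For large $d$ there is a surjective
homomorphism $\rho:\cF_d\otimes R\to B$ lifting $\cO_V\to\cO_Y$, with
$\rho(z_j)=b_j$.}

\pf Let $D\Subset V$ be a polydisc with centre $c$ and radius
$\epsilon$, and put $U=D\cap Y$. For $|\xi|<1/\epsilon$, the function
$\xi\mapsto(1-\xi(z_j-c_j))^{-1}\in\cO(U)$ is holomorphic. Since
$B(U)\to\cO(U)$ is a surjection of Fr\'echet spaces, it lifts to a
holomorphic function $g(\xi)\in B(U)$. Then $(1-\xi(b_j-c_j))g(\xi)$
is congruent to $1$ modulo a nilpotent ideal. Hence
$(1-\xi(b_j-c_j))^{-1}$ exists and is holomorphic in $\xi$.

For $f$ holomorphic on a larger concentric polydisc, set
\[
\sigma(f)=\frac1{(2\pi\sqrt{-1})^n}\oint f(\zeta)\,
(\zeta_1-b_1)^{-1}\cdots(\zeta_n-b_n)^{-1}\,d\zeta\in B(U),
\]
integrating over a torus of intermediate radius. This map is
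continuous and sends $z^\alpha$ to
$b_1^{\alpha_1}\cdots b_n^{\alpha_n}$. By density of polynomials,
these maps glue to a map of sheaves $\sigma:\cO_V\to B$. Take $d$ as
in \ref{p:kill}, and define $\rho$ by $R$-linearity and
$\rho(f\otimes w)=\sigma(f)w(b)$. It is multiplicative on polynomials,
hence everywhere. It is surjective modulo $\m$, hence surjective.\epf

\punkt\label{prop:star} {\bf Proposition.} {\it On a manifold $Y$, the
neutralized quantizations are exactly the sheaves of algebras that are
locally isomorphic to $\cO_Y\otimes R$ with a bidifferential
$\star$-product.}

\pf A $\star$-product is continuous, which gives one implication. For
the other, apply Lemma~\ref{lem:calculus} to a chart $Y=V$. By
flatness, $\sigma:\cO_Y\otimes R\to B$ is bijective. Let $\star$ be
the product transported from $B$. Since $\rho$ is multiplicative,
\[
\sigma(f)\sigma(g)=\sigma(fg)+
\sum_\lambda\sigma(c_\lambda(f,g))\,w_\lambda(b),
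\]
where the sum is finite, the $c_\lambda$ are bidifferential, and
$w_\lambda\in F^1$. Thus $w_\lambda(b)=\sigma(h_\lambda)$ with
$h_\lambda\in\cO_Y\otimes\m$, and
\[
f\star g=fg+\sum_\lambda c_\lambda(f,g)\star h_\lambda.
\]
Substitute this identity into itself repeatedly. Since $\m$ is
nilpotent, we arrive at a bidifferential formula for $\star$.\epf

\subsection{Products}\label{ss:products}

\punkt Call a sheaf $E$ of Fr\'echet $R$-modules on $Y$ {\bf
admissible} if locally it has a finite filtration by closed submodules
whose quotients are coherent $\cO_Y$-modules, with their usual
topology and with $\m$ acting by zero. Thickenings, their coherent
ideals and diagonal bimodules are admissible.

Let $A$ be a neutralized quantization of $X$. Let $A\boxtimes E$ be
the sheaf on $Z$ associated with $U\times V\mapsto A(U)\hot E(V)$, for
small Stein open sets $U$ and $V$. Put
\[
A\boxtimes_RE=(A\boxtimes E)\otimes_{R\otimes R}R.
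\]
We use two standard facts \cite{EP}. The completed tensor product with
a nuclear Fr\'echet space preserves exact sequences of Fr\'echet
spaces; and $\cO(U)\hot G(V)=(p_Y^*G)(U\times V)$ for coherent $G$.
The spaces $A(U)$ and $E(V)$ are nuclear, being iterated extensions of
nuclear spaces.

\punkt\label{lem:product} {\bf Lemma.} {\it The functor
$A\boxtimes_R(-)$ preserves short exact sequences of admissible
sheaves with continuous maps. It sends a coherent $\cO_Y$-module $G$
to $p_Y^*G$. If $B$ is a neutralized quantization, then
$A\boxtimes_RB$ is $R$-flat with reduction $\cO_Z$.}

\pf Let $L_\bullet\to\C$ be a resolution by finite free $R$-modules.
Then $L_\bullet\otimes_RA(U)$ is a resolution of $\cO(U)$. Tensoring
with $G(V)$ gives $\C\otimes^\LL_R(A\boxtimes G)=p_Y^*G$. Since $R$
acts on $G$ through $\C$, the left side equals
$(A\boxtimes G)\otimes^\LL_{R\otimes R}R$. The functor $A\boxtimes(-)$
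is exact, so $\op{Tor}_k^{R\otimes R}(A\boxtimes E,R)=0$ for $k>0$ and
every admissible $E$. This proves the first two claims. Applied to the
filtration $\m^jB$, they show that the $\m$-adic graded pieces of
$A\boxtimes_RB$ are $(\m^j/\m^{j+1})\otimes\cO_Z$. This gives the last
claim.\epf

\punkt For a quantization $\gb{X}$ and a thickening $C$ of $Y$, apply
this construction to the sheaves $\sHom_{\gb{X}}(\alpha,\beta)$. We
get an algebroid
\[
\Lambda_C=\gb{X}\boxtimes_RC^{op}
\]
on $Z$, with a map to $\cO_Z$. It is functorial in $C$ by
Lemma~\ref{lem:thick}(c). Applying the construction to both factors
defines $\gb{X}\times\gb{Y}^{op}$. On manifolds this is the product
used in \cite{ABP,KS}, since the two multiplications are continuous
and agree on decomposable tensors.

\section{Deformation theory}\label{sec:defo}

We now prove Theorem~\ref{thm:obstr}. Fix $\gb{X}$ and a point
$y\in Y$. Until \ref{p:glue}, thickenings and diagonal bimodules are
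germs at $y$. Put $S=\cO_{Y\times Y,(y,y)}$ and
\[
T^i(M)=\varinjlim_{U\ni y}\Ext^i_{X\times U}(P,P\circ M).
\]
The hypothesis gives
\begin{equation}\label{eq:H}
\chi:\Ext^i_S(\cO_\Delta,M)\xrightarrow{\ \sim\ }T^i(M)
\qquad(i\le2).
\end{equation}
In particular $T^i(M)=0$ for $i<0$.

\subsection{Deformations of complexes}

For a thickening $C$, let $\Def(C)$ be the $\infty$-groupoid of
objects $Q\in D^-(\Lambda_C|_{X\times U})$ with an isomorphism
$\cO_Z\otimes^\LL_{\Lambda_C}Q\simeq P$, in the colimit over $U\ni y$.
A morphism $\phi:C\to C'$ induces an extension of scalars
$\phi_*:\Def(C)\to\Def(C')$.

We use the same notation when $C$ is a dg algebra over $\cO_Y$, placed
in finitely many non-positive degrees, whose term of degree zero is a
thickening and whose other terms are diagonal bimodules. Then
$\Lambda_C$ is formed termwise. The next two lemmas are versions of
Milnor patching and of the usual obstruction theory; compare
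\cite[Chapter~16]{SAG} and \cite{Lowen,HT}.

\punkt\label{lem:patch} {\bf Lemma.} {\it Let
$C=C_1\times_{C_0}C_2$, where $C_1\to C_0$ is surjective in each
degree. Then $\Def(C)=\Def(C_1)\times_{\Def(C_0)}\Def(C_2)$.}

\pf Write $\Lambda_j=\Lambda_{C_j}$. It suffices to show that
extension of scalars
\[
D^-(\Lambda_C)\to
D^-(\Lambda_1)\times_{D^-(\Lambda_0)}D^-(\Lambda_2)
\]
is an equivalence. Its right adjoint sends $(Q_1,Q_2,Q_0)$ to the
fibre of $Q_1\oplus Q_2\to Q_0$. By Lemma~\ref{lem:product}, the
sequence $0\to\Lambda_C\to\Lambda_1\oplus\Lambda_2\to\Lambda_0\to0$ is
exact. So the unit of the adjunction is an isomorphism.

It remains to see that the right adjoint is conservative. Suppose that
$Q_1\oplus Q_2\to Q_0$ is an isomorphism, and that $Q_1$ and $Q_2$
have no cohomology above degree $k$. Then $H^k(Q_0)$ is obtained from
each of $H^k(Q_1)$ and $H^k(Q_2)$ by extension of scalars. In
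particular $H^k(Q_1)\to H^k(Q_0)$ is onto, which forces $H^k(Q_2)=0$.
Then $H^k(Q_0)=0$ and $H^k(Q_1)=0$. By descending induction, all three
objects vanish.\epf

\medskip
Let $C\to B$ be an extension by $M$, and let $Q\in\Def(B)$. Write
$\Lift(C)$ for the fibre of $\Def(C)\to\Def(B)$ over $Q$.

\punkt\label{lem:obs} {\bf Lemma.} {\it
\begin{itemize}
\item[\bf(a)] The automorphism space of any object of $\Lift(C)$ is
the discrete group $T^0(M)$. For a central element $m\in M$, that is,
$m\in\Hom_S(\cO_\Delta,M)$, multiplication by $1+m$ corresponds to
$\chi(m)$.
\item[\bf(b)] There is a class in $T^2(M)$ that vanishes if and only
if $\Lift(C)$ is non-empty. In that case $\pi_0\Lift(C)$ is a torsor
under $T^1(M)$. The class and the torsor structure are compatible with
pushouts along maps $M\to M'$.
\end{itemize}}

\pf We suppress the colimit over $U$. The kernel of
$\Lambda_C\to\Lambda_B$ is the $\cO_Z$-bimodule $J=p_{23}^*M$, and
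$J\otimes^\LL_{\cO_Z}P=P\circ M$. So a lift $Q'$ lies in a triangle
$P\circ M\to Q'\to Q$. The space of its endomorphisms over the
identity of $Q$ is the fibre of $\Map(Q',Q')\to\Map(Q',Q)$, namely
\[
\Map_{\Lambda_C}(Q',P\circ M)=\Map_{\cO_Z}(P,P\circ M).
\]
These endomorphisms are invertible by Nakayama's lemma. Multiplication
by a central $m$ is induced by the bimodule map
$\Lambda_C\to\cO_Z\xrightarrow{m}J\to\Lambda_C$, so it corresponds to
$\chi(m)$. Since $T^i(M)=0$ for $i<0$, this proves (a).

The same computation identifies the loop space of
$\Def(\cO_Y\oplus M[2])$ at the trivial deformation with
$\Map(P,P\circ M[2])$. Write $\cO_Y\oplus M[1]$ as the fibre product
of $\cO_Y\oplus\op{Cone}(\op{id}_{M[1]})$ and $\cO_Y$ over
$\cO_Y\oplus M[2]$. Lemma~\ref{lem:patch} then gives
\[
\Def(\cO_Y\oplus M[1])=\Map(P,P\circ M[2]).
\]
Now let $B'$ be the dg algebra $[M\to C]$ in degrees $-1$ and $0$. The
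map $\Lambda_{B'}\to\Lambda_B$ is a quasi-isomorphism. There is an
evident surjection $B'\to\cO_Y\oplus M[1]$, and
$C=B'\times_{\cO_Y\oplus M[1]}\cO_Y$. Thus $Q$ defines a point of
$\Map(P,P\circ M[2])$, and by Lemma~\ref{lem:patch}, $\Lift(C)$ is the
space of paths from this point to zero. All these identifications are
natural in $M$, which proves (b).\epf

\medskip\noindent
Every thickening is an iterated extension of $\cO_Y$. So for a
thickening $C$, part (a) shows that $\Def(C)$ is an ordinary groupoid.

\subsection{Enlarging the bimodule}

To {\bf enlarge} a diagonal bimodule $M$ means to embed it in another
diagonal bimodule. Classes, derivations and extensions are then pushed
forward along the embedding. We use the following observation. If $M$
embeds in a finitely generated $S$-module $E$, then by the Artin--Rees
lemma it embeds in the diagonal bimodule $E/\cI^kE$ for large $k$.

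\punkt\label{lem:efface} {\bf Lemma.} {\it Each of the following can
be achieved by enlarging $M$.
\begin{itemize}
\item[\bf(a)] A given class in $\Ext^i_S(\cO_\Delta,M)$, $i>0$,
vanishes. Hence the same is true for a given class in $T^1(M)$ or
$T^2(M)$.
\item[\bf(b)] A given continuous derivation $\delta:\cO_Y\to M$ is
inner.
\item[\bf(c)] A given extension $C$ of a neutralized quantization $B$
by $M$ has an $R$-algebra section.
\end{itemize}}

\pf (a) Represent the class by a map $K\to M$, where $K\subset S^k$ is
an $i$-th syzygy of $\cO_\Delta$. The class dies in the pushout
$E=(M\oplus S^k)/K$, which contains $M$. Now apply the observation.
The last assertion follows from \eqref{eq:H}.

(b) By continuity, $a\otimes b\mapsto a\delta(b)$ extends to a map
$\psi:\cO_{Y\times Y}\to M$. By the Leibniz rule, $\psi|_\cI$ is
$\cO_{Y\times Y}$-linear. By (a) with $i=1$, we may assume that
$\psi|_\cI$ is multiplication by an element $m\in M$. Then
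$\delta(b)=\psi(1\otimes b-b\otimes1)=mb-bm$.

(c) Write $c\mapsto\bar c$ for $C\to B$. On $Y\times Y$ consider
$\Gamma=B\boxtimes_RC^{op}$ and its ideal $J=B\boxtimes_RM$, so that
$\Gamma/J=B\boxtimes_RB^{op}$. Multiplication gives surjections of
left $\Gamma$-modules
\[
\mu:\Gamma\to\Delta_*B,\quad b\otimes c\mapsto b\bar c,\qquad
\nu:J\to M,\quad b\otimes m\mapsto bm.
\]
Put $K=\ker\mu$ and $E=K/\ker\nu$. For $\gamma\in\Gamma$ we have
$\nu((b\otimes m)\gamma)=b\,\mu(\gamma)\,m$, so $JK\subset\ker\nu$ by
continuity. We obtain an exact sequence of $\Gamma/J$-modules
\[
0\to M\to E\to K/J\to0.
\]
Here $K/J$ is the kernel of a surjection of $R$-flat sheaves, so it is
$R$-flat, and its reduction is $\cI$. Reducing modulo $\m$ gives an
exact sequence $0\to M\to E/\m E\to\cI\to0$ of
$\cO_{Y\times Y}$-modules. In particular $E/\m E$ is coherent, and $M$
embeds in a diagonal bimodule $M'$ which is a quotient of $E/\m E$.

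The formula $\partial c=1\otimes c-\bar c\otimes1$ defines an
$R$-linear derivation $C\to K\to M'$ which restricts to the inclusion
on $M$. Hence $c\mapsto(c,-\partial c)$ descends to a section
$B\to(C\oplus M')/M$.\epf

\medskip
In the next lemma and in Section~\ref{ss:proofobs}, $t\in\m$ is a
non-zero element with $t\m=0$, and $\bar R=R/(t)$. A quantization over
$\bar R$ need not extend to $R$, even locally. It does, however, have
a non-flat extension in which $t$ acts faithfully.

\punkt\label{lem:big} {\bf Lemma.} {\it Let $B$ be a neutralized
quantization over $\bar R$. There is an extension $C\to B$ of
thickenings over $R$, by a diagonal bimodule $M$, such that the map
$\cO_Y\to M$, $a\mapsto ta$, is injective.}

\pf Embed a neighbourhood of $y$ in $V\subset\C^n$ with $y=0$. For
large $d$, Lemma~\ref{lem:calculus} gives a surjection
$\rho:\cF_d\otimes R\to B$ with $\rho(z_j)=b_j$. Let $\cJ$ be its
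kernel, and let $\cN$ be the kernel of $\cF_d\otimes R\to\cO_Y$. Put
\[
C_d=(\cF_d\otimes R)/(\cN\cJ+\cJ\cN),\qquad
M_d=\cJ/(\cN\cJ+\cJ\cN).
\]
The ideals $\cJ$, $\cN$ and their products are coherent, so $C_d$ is a
thickening of $Y$ by \ref{p:quot}. Its closed ideal $M_d$ is a
topological $\cO_Y$-bimodule, hence an $\cO_{Y\times Y}$-module. The
chain (i) induces a filtration of $M_d$ by coherent
$\cO_\Delta$-modules. So $M_d$ is a diagonal bimodule. We show that
$\cO_{Y,y}\to(M_d)_y$ is injective for large $d$, by comparison with
the formal version of this construction.

\smallskip
{\it Step 1: the formal extension.} Let $\hat B$ and $\hat\cO$ be the
completions of $B_y$ and $\cO_{Y,y}$. By Lemma~\ref{lem:thick}(b),
$\hat B$ is flat over $\bar R$ with reduction $\hat\cO$. The algebra
$\hat T=R\langle\!\langle z_1,\dots,z_n\rangle\!\rangle$ surjects onto
$\hat B$ by $z_j\mapsto b_j$. Let $\hat\cJ\subset\hat\cN$ be the
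kernels of its maps to $\hat B$ and $\hat\cO$. Let $\hat\cK$ be the
closure of $\hat\cN\hat\cJ+\hat\cJ\hat\cN$, and put
$\hat M=\hat\cJ/\hat\cK$. We claim that $t:\hat\cO\to\hat M$ is
injective.

A continuous linear section of $\hat B\to\hat\cO$ identifies $\hat B$
with $\hat\cO\otimes\bar R$ as a topological $\bar R$-module. Put
$B^\sharp=\hat\cO\otimes R$, and lift left multiplication by each
$b_j$ to a continuous $R$-linear operator on $B^\sharp$. This makes
$B^\sharp$ a module over $T\otimes R$, and an extension of $\hat B$ by
$tB^\sharp\simeq\hat\cO$. Every continuous functional on $\hat B$ or
on $\hat\cO$ is killed by all sufficiently long words in the $z_j$.
There are finitely many words of each length, so the same holds for
$B^\sharp$. Hence the action extends continuously to $\hat T$.

Now $\hat\cJ B^\sharp\subset tB^\sharp$ and
$\hat\cN B^\sharp\subset\m B^\sharp$. Since $t\m=0$, the ideal
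$\hat\cK$ acts by zero. But $ta$ sends $1\otimes1$ to $a\otimes t$ for
$a\in\hat\cO$. This proves the claim.

\smallskip
{\it Step 2: truncation.} The kernel of
$\C\langle\!\langle z\rangle\!\rangle\to\hat\cO$ is generated, as a
closed two-sided ideal, by the $[z_j,z_k]$ and finitely many equations
of $Y$. By flatness of $\hat B$, lifts of these elements together with
$t$ generate $\hat\cJ$ as a closed ideal. So $\hat M$ is a finitely
generated module over the completion $\hat S$ of $S$. The map
$t:\hat\cO\to\hat M$ is $\hat S$-linear, because $t$ is central. By
the Artin--Rees lemma, $\hat\cO\to\hat M/\cI^k\hat M$ is injective for
some $k$.

Let $\hat C$ be the quotient of $\hat T/\hat\cK$ by the closed ideal
$\cI^k\hat M$. The preimages of the $\m^j\hat B$, followed by the
images of the $\cI^j\hat M$, form a chain as in \ref{p:kill}. So for
large $d$ the map $\hat T\to\hat C$ factors through the quotient of
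$\hat T$ by the closure of $F^{d+1}\otimes R$. This quotient is
$\C[[z]]\otimes W_d\otimes R$, which contains $(\cF_d\otimes R)_y$.

We get a homomorphism $(\cF_d\otimes R)_y\to\hat C$. Its composition
with $\hat C\to\hat B$ agrees with $\rho$, since both maps are local
and they agree on polynomials. It therefore kills $\cN\cJ+\cJ\cN$.
Thus the injection $t:\cO_{Y,y}\to\hat C$ factors through
$(M_d)_y$.\epf

\subsection{A universal property}

Let $B$ be a neutralized quantization, let $Q\in\Def(B)$, and let
$C\to B$ be an extension by $M$. Let $\Sec(C)$ be the groupoid of
$R$-algebra sections $s:B\to C$, in which a morphism $s\to s'$ is an
element $m\in M$ with $s'=(1+m)s(1+m)^{-1}$. There is a functor
\[
\kappa:\Sec(C)\to\Lift(C),\qquad s\mapsto s_*Q,
\]
which sends $m$ to the isomorphism induced by multiplication by $1+m$
on $C$.

\punkt\label{prop:univ} {\bf Proposition.} {\it The functor $\kappa$
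is an equivalence.}

\pf The automorphism group of $s$ is $\Hom_S(\cO_\Delta,M)$. By
\eqref{eq:H} and Lemma~\ref{lem:obs}(a), $\kappa$ is bijective on
automorphism groups. So it is bijective on $\Hom(s,s')$ whenever this
set is non-empty.

For an enlargement $M\subset M'$, let $C'$ be the pushout of $C$, and
let $C''=C'/M$. This is an extension of $B$ by $M'/M$. It has a
canonical section $s_0:B=C/M\to C''$, and
\begin{equation}\label{eq:cart}
C=C'\times_{C'',s_0}B.
\end{equation}
The functors $\Sec(C)\to\Sec(C'')$ and $\Lift(C)\to\Lift(C'')$ are
constant, with values $s_0$ and $\kappa(s_0)$.

{\it Fullness.} Let $\alpha:\kappa(s)\to\kappa(s')$ be a morphism. The
difference $s'-s$ is a continuous $R$-linear derivation $B\to M$, so
it factors through $\cO_Y$. By Lemma~\ref{lem:efface}(b), we can
choose $M'$ so that $s$ and $s'$ become isomorphic in $\Sec(C')$. The
image of $\alpha$ in $\Lift(C')$ is then $\kappa(m')$ for some
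$m'\in M'$. Its image in $\Lift(C'')$ is the identity, so $m'$
vanishes in $M'/M$. Thus $m'\in M$, and $\Hom(s,s')$ is non-empty. We
have shown that $\kappa$ is fully faithful for every extension.

{\it Essential surjectivity.} Let $Q'\in\Lift(C)$. By
Lemma~\ref{lem:efface}(c), choose $M'$ so that $C'$ has a section $s$.
In $\pi_0\Lift(C')$, the object $\kappa(s)$ and the image of $Q'$
differ by a class in $T^1(M')$. After enlarging $M'$, we may choose an
isomorphism $\beta$ between them.

By full faithfulness for $C''$, the image of $\beta$ in $\Lift(C'')$
is $\kappa(m'')$, where $m''\in M'/M$ is a morphism from the image of
$s$ to $s_0$. Conjugate $s$ by $1+m'$, where $m'$ lifts $m''$, and
modify $\beta$ accordingly. Now $s$ maps to $s_0$ and $\beta$ maps to
the identity. By \eqref{eq:cart}, $s$ takes values in $C$. By
Lemma~\ref{lem:patch}, $\beta$ and the identity of $Q$ define an
isomorphism $\kappa(s)\simeq Q'$ in $\Lift(C)$.\epf

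\subsection{Proof of Theorem \ref{thm:obstr}}\label{ss:proofobs}

A {\bf local pair} is a neutralized quantization $B$ together with
$Q\in\Def(B)$. An isomorphism $(B_1,Q_1)\to(B_2,Q_2)$ consists of an
isomorphism of thickenings $\phi:B_1\to B_2$ and an isomorphism
$\phi_*Q_1\simeq Q_2$ in $\Def(B_2)$. The group $1+\m B_2$ acts on the
set of such isomorphisms, conjugating $\phi$.

\punkt\label{prop:local} {\bf Proposition.} {\it Local pairs exist.
For any two local pairs, the set of isomorphisms
$(B_1,Q_1)\to(B_2,Q_2)$ is non-empty, and $1+\m B_2$ acts on it simply
transitively.}

\pf We use induction on the length of $R$. The case $R=\C$ is trivial.
Assume the result over $\bar R=R/(t)$.

{\it Existence.} Let $(\bar B,\bar Q)$ be a local pair over $\bar R$.
Take an extension $C\to\bar B$ by $M$ as in Lemma~\ref{lem:big}.
Enlarging $M$ preserves the injectivity of $t:\cO_Y\to M$. So by
Lemmas~\ref{lem:obs}(b) and~\ref{lem:efface}(a), we may assume that
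$\bar Q$ lifts to some $Q_C\in\Def(C)$.

The quotient $\bar C=C/tC$ is an extension of $\bar B$ over $\bar R$.
Proposition~\ref{prop:univ}, applied over $\bar R$, gives a section
$s:\bar B\to\bar C$ and an isomorphism between $s_*\bar Q$ and the
image of $Q_C$. Put
\[
B=C\times_{\bar C,s}\bar B.
\]
By Lemma~\ref{lem:patch}, $Q_C$ and $\bar Q$ define an object
$Q\in\Def(B)$. The kernel of $B\to\bar B$ is $tC=tB$, and
multiplication by $t$ identifies $B/\m B=\cO_Y$ with it. Since
$\bar B$ is flat over $\bar R$, the local criterion of flatness shows
that $B$ is flat over $R$. So $(B,Q)$ is a local pair.

{\it Uniqueness.} Fix an isomorphism between the reductions of
$(B_1,Q_1)$ and $(B_2,Q_2)$ to $\bar R$, and denote both reductions by
$(\bar B,\bar Q)$. Then $C=B_1\times_{\bar B}B_2$ is an extension of
$B_1$ by $tB_2\simeq\cO_\Delta$. By Lemma~\ref{lem:patch}, $Q_1$ and
$Q_2$ define a lift $Q'$ of $Q_1$ to $C$. By the same lemma, lifting
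the fixed isomorphism amounts to giving $s\in\Sec(C)$ and an
isomorphism $\kappa(s)\simeq Q'$. By Proposition~\ref{prop:univ}, such
data exist, and $1+tB_2$ acts on them simply transitively. The claim
now follows from the inductive hypothesis and the exact sequence
\[
1\to1+tB_2\to1+\m B_2\to1+\m\bar B\to1.
\]
\epf

\punkt\label{p:glue} It remains to glue. For $U\subset Y$ open, let
$\mathcal{S}(U)$ be the $\infty$-groupoid of pairs consisting of a
quantization of $U$ and a deformation of $P|_{X\times U}$. Both
quantizations and derived categories satisfy descent, so $\mathcal{S}$
is a sheaf of spaces on $Y$.

By \eqref{eq:H}, the complex $\RR p_{Y*}\RR\sHom(P,P)$ has no
cohomology in negative degrees. Hence $\Ext^i_{X\times U}(P,P)=0$ for
$i<0$ and all $U$. By filtering, negative $\Ext$ groups between
deformations of $P|_{X\times U}$ vanish as well. So $\mathcal{S}$
takes values in $2$-groupoids.

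By \ref{p:local}, the stalk of $\mathcal{S}$ at $y$ has the local
pairs as objects, their isomorphisms as $1$-morphisms, and elements of
$1+\m B_2$ as $2$-morphisms. It is contractible by
Proposition~\ref{prop:local}. A sheaf of $2$-groupoids with
contractible stalks is equivalent to a point. Thus $\mathcal{S}(Y)$ is
contractible, which proves Theorem~\ref{thm:obstr}.\epf

\section{Computation of cohomology}\label{sec:coho}

\subsection{An example: the role of degree three}\label{ss:example}

\punkt Surjectivity in degree two cannot be dropped from $(*)$. Let
$Y$ be a point, let $X$ be a K3 surface, and let $P=\cO_X$. All the
other requirements hold. But $\cO_X$ does not deform along the
first-order gerby deformation given by a non-zero class in
$H^2(X,\cO_X)$. The need for injectivity in degree three is less
evident.

\punkt {\bf Proposition.} {\it There are a smooth projective variety
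$X$ and a kernel $P\in D^b_{coh}(X\times\C^3)$ for which the maps in
$(*)$ are bijective for all $i\le2$, and a commutative deformation
$\gb{X}$ of $X$ over $\C[s]/(s^3)$ for which no pair
$(\gb{Y},\qu{P})$ exists.}

\pf We realize a family of quiver algebras on projective bundles,
following an idea of Orlov \cite{Orlov}. Let $V$ have basis
$v_0,\dots,v_3$, and write $v\wedge v'=v\otimes v'-v'\otimes v$. Let
$N_s\subset V\otimes V$ be spanned by the six tensors
\begin{gather*}
v_0\wedge v_j\ \ (j=1,2,3),\qquad v_1\wedge v_3,\\
v_1\wedge v_2-s\,v_0\otimes v_2,\qquad
v_2\wedge v_3-s\,v_0\otimes v_0.
\end{gather*}
On $\mathbb{P}(V)$ let $\mathcal{Q}=(V\otimes\cO)/\cO(-1)$. For small
$s$, the space $N_s$ contains no tensor of rank one. So the cokernel
$G_s$ of $N_s\otimes\cO\to V\otimes\mathcal{Q}$ is a vector bundle of
rank six. Let $\pi:X_s\to\mathbb{P}(V)$ be the projective bundle with
$\pi_*\cO_\pi(1)=G_s$, and put
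\[
E_0=\cO,\qquad E_1=\pi^*\mathcal{Q},\qquad E_2=\cO_\pi(1).
\]
The pair $(\cO,\mathcal{Q})$ is strong exceptional, and
$\RR\pi_*\cO_\pi(-1)=0$. It follows that $(E_0,E_1,E_2)$ is a strong
exceptional collection, with
\[
\Hom(E_1,E_2)=\Hom(E_0,E_1)=V,\qquad\Hom(E_0,E_2)=(V\otimes V)/N_s.
\]
Let $X=X_0$, and let $\gb{X}$ be the family $X_s$ modulo $s^3$.

Put $E=\bigoplus E_j$ on $X$ and $\Gamma=\End(E)$. The functor
$(-)\otimes^\LL_\Gamma E$ is fully faithful on the bounded derived
category of finite-dimensional right $\Gamma$-modules. Such a module
is a diagram $L_2\to L_1\to L_0$ with maps $a_j:L_2\to L_1$ and
$b_k:L_1\to L_0$. The tensor $v_j\otimes v_k$ acts by $b_ka_j$, and
$N_0$ acts by zero. On $Y=\C^3$ consider the family $L$ of modules
with
\[
L_0=L_1=L_2=\cO_Y,\qquad a_0=b_0=1,\qquad a_j=b_j=y_j\ \ (j=1,2,3),
\]
and set $P=L\otimes^\LL_\Gamma E$.

Tensoring with $L$ identifies the $\cO_Y$-modules of finite length
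with the $\Gamma$-modules for which $a_0$ and $b_0$ are invertible.
This exact subcategory is closed under extensions. So the maps in
$(*)$ are bijective for $i\le1$ and injective for $i=2$. The algebra
$\Gamma$ has global dimension two, and its Euler form on the dimension
vector $(1,1,1)$ is $3-8+6=1$. Hence $\dim\Ext^2(P_y,P_y)=3$, and the
map in degree two is bijective.

Suppose that $(\gb{Y},\qu{P})$ exists, and represent $\gb{Y}$ locally
by an algebra $B$. The bundles $E_j$ are defined on $\gb{X}$. Each
complex $\RR p_{Y*}(p_X^*E_j^\vee\otimes\qu{P})$ of right $B$-modules
has derived reduction $\cO_Y$, so it is locally free of rank one. The
induced maps $a_j$, $b_k$ between these modules satisfy the relations
$N_s$, and $a_0$, $b_0$ are invertible. Choose bases so that
$a_0=b_0=1$. The relations give $a_j=b_j\in B$ and
\[
[a_3,a_1]=0,\qquad[a_2,a_1]=sa_2,\qquad[a_3,a_2]=s.
\]
By the Jacobi identity,
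\[
s^2=[a_3,[a_2,a_1]]=[[a_3,a_2],a_1]+[a_2,[a_3,a_1]]=0
\]
in $B$. This contradicts flatness over $\C[s]/(s^3)$.\epf

\subsection{Proof of Theorem \ref{thm:vanishing}}

The argument is modelled on Nakayama's lemma for half-exact functors
\cite{OB}. When $Y$ is singular, $P\circ M$ may be unbounded, so we
work with the tower of its truncations.

An inverse system $(H_n)$ is {\bf pro-zero} if for each $n$ the map
$H_m\to H_n$ vanishes for some $m$. Call a tower of coherent sheaves
{\bf null} if each of its towers of stalks is pro-zero. Null towers
are closed under subobjects, quotients and extensions. By coherence, a
null tower is pro-zero on every relatively compact open set.

\punkt\label{lem:baire} {\bf Lemma.} {\it A tower $(H_n)$ of coherent
sheaves on a complex space is null if its tower of fibres
$(H_n\otimes\C_w)$ is pro-zero at every point $w$.}

\pf Fix $n$, and let $I_m\subset H_n$ be the image of $H_m$. We must
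show that $\Sigma=\bigcap_m\supp I_m$ is empty. Suppose it is not.
Decreasing sequences of analytic sets are locally stationary. So after
passing to an open subset, we may assume that $\Sigma$ is a connected
manifold, and that for large $m$ the sheaves $I_m$ are killed by a
fixed power of its ideal.

The multiplicity of $I_m$ along $\Sigma$ does not increase with $m$,
so it is constant for $m\ge m_1$, say. Each $I_{m_1}/I_m$ is then
supported on a nowhere dense analytic subset of $\Sigma$. By Baire's
theorem there is $w\in\Sigma$ with $I_{m,w}=I_{m_1,w}\ne0$ for all
$m\ge m_1$. But for large $m$, the image of $H_{m,w}$ in $H_{m_1,w}$
lies in $\m_wH_{m_1,w}$. Hence $I_{m,w}\subset\m_wI_{m_1,w}$, contrary
to Nakayama's lemma.\epf

\punkt For a diagonal bimodule $M$, let $\Delta^!M$ be
$\RR\sHom(\cO_\Delta,M)$, viewed as a complex of $\cO_Y$-modules.
Convolving the evaluation map $\Delta_*\Delta^!M\to M$ with $P$ gives
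a map $P\otimes^\LL p_Y^*\Delta^!M\to P\circ M$. Its adjoint
\[
\Delta^!M\to\RR p_{Y*}\RR\sHom(P,P\circ M)
\]
induces $\chi$ on hypercohomology. Define
\[
K_n(M)=\op{Cone}\bigl(\Delta^!M\to
\RR p_{Y*}\RR\sHom(P,\tau^{\ge-n}(P\circ M))\bigr).
\]
By Grauert's theorem, $K_n(M)$ is bounded below and has coherent
cohomology sheaves $H^i_n(M)$. These depend $\cO_Y$-linearly on $M$.
The complex $P\circ M$ is the homotopy limit of its truncations,
because its cohomology sheaves are acyclic on Stein open sets. So
$\op{holim}_n\RR\Gamma(U,K_n(M))$ is the cone of $\chi$ over $U$.

\punkt\label{lem:null} {\bf Lemma.} {\it Under $(*)$, the tower
$H^i_\bullet(M)$ is null for every $M$ and every $i\le2$.}

\pf Fix $i\le2$, and call $M$ good if this tower is null.

{\it Step 1: extensions of good bimodules are good.} Let
$0\to M'\to M\to M''\to0$ be exact. The fibre of the natural map
\[
\op{Cone}\bigl(\tau^{\ge-n}(P\circ M')\to
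\tau^{\ge-n}(P\circ M)\bigr)\to\tau^{\ge-n}(P\circ M'')
\]
is a sheaf placed in degree $-n-1$. The transition maps between these
fibres vanish for degree reasons. So the sequence
$H^i_\bullet(M')\to H^i_\bullet(M)\to H^i_\bullet(M'')$ is exact
modulo null towers.

{\it Step 2: the skyscraper $M=\C_{(y,y)}$ is good.} Here $P\circ M$
is the direct image of $P_y$ from $X\times\{y\}$. By adjunction,
$\chi$ is the map in $(*)$, so its cone has no cohomology in degrees
at most two. The sheaves $H^j_n(M)$ are finite-dimensional spaces
placed at $y$, so their towers satisfy the Mittag-Leffler condition.
Thus $\varprojlim_nH^i_n(M)=0$, and the tower is pro-zero.

{\it Step 3: induction on $\dim\supp M$.} The question is local. By a
prime filtration and Steps~1 and~2, we may assume that
$M=\Delta_*\cO_W$, where $W$ is reduced and of pure positive
dimension. For $w\in W$, choose $f\in\m_w$ which is a non-zero-divisor
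on $\cO_W$ near $w$. The bimodule $M/fM$ has support of smaller
dimension, so it is good. Apply the exact sequence of Step~1 to
\[
0\to M\xrightarrow{f}M\to M/fM\to0.
\]
It shows that $H^i_\bullet(M)/fH^i_\bullet(M)$ is null near $w$. Hence
the tower of fibres of $H^i_\bullet(M)$ at $w$ is pro-zero. Outside
$W$ the tower vanishes. By Lemma~\ref{lem:baire}, $M$ is good.\epf

\punkt Now let $U\Subset U'$ be Stein. Then
$H^i(U,K_n(M))=\Gamma(U,H^i_n(M))$. By Lemma~\ref{lem:null}, this
tower is pro-zero for $i\le2$, so its $\varprojlim$ and
$\varprojlim^1$ vanish. By the Milnor sequence, the cone of $\chi$
over $U$ has no cohomology in degrees at most two. This proves
Theorem~\ref{thm:vanishing}, and with it Theorem~\ref{thm:main}.\epf

\subsection{The quantized Fourier--Mukai transform}

\punkt {\bf Proof of Theorem \ref{thm:FM}(a).} As in
\cite{ABP,KS}, the transform with kernel $\qu{P}$ is
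\[
\qu\Phi(F)=\RR p_{X*}\bigl(\qu{P}\otimes^\LL_{p_Y^{-1}\gb{Y}}
p_Y^{-1}F\bigr).
\]
The isomorphism $\LL i^*\qu{P}\simeq P$ gives
$\qu\Phi i_*\simeq i_*\Phi$. The adjoint map
$\LL i^*\qu\Phi\to\Phi\LL i^*$ is an isomorphism on the categories in
question. Indeed, $\C$ has a resolution by finite free $R$-modules and
$\RR p_{X*}$ has finite cohomological dimension, so $\qu\Phi$ commutes
with $\C\otimes^\LL_R(-)$.

Every object of $\sD(\gb{Y})$ is an iterated extension of finitely
many objects $i_*G$ with $G\in\sD(Y)$. For bounded categories, filter
the cohomology sheaves by powers of $\m$. For bounded above
categories, tensor with a composition series of $R$. The same holds on
$\gb{X}$. In particular, $\qu\Phi$ maps $\sD(\gb{Y})$ to
$\sD(\gb{X})$.

It suffices to check full faithfulness on $\Hom(F,i_*G)$. By
adjunction, the map induced by $\qu\Phi$ on this group is
\[
\Phi:\Hom(\LL i^*F,G)\to\Hom(\Phi\LL i^*F,\Phi G).
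\]
In the bounded above case it is bijective by assumption. In the
bounded case, $G$ and $\Phi G$ are bounded. So replacing $\LL i^*F$ by
$\tau^{\ge-n}\LL i^*F$, for large $n$, changes neither side, and the
assumption applies again. If $\Phi$ is an equivalence, the essential
image of $\qu\Phi$ is a triangulated subcategory containing
$i_*\sD(X)$. It is therefore all of $\sD(\gb{X})$.\epf

\punkt {\bf Proof of Theorem \ref{thm:FM}(b).} By
Theorem~\ref{thm:main}, the $\infty$-groupoid of triples
$(\gb{X},\gb{Y},\qu{P})$ is equivalent to that of quantizations
$\gb{X}$. By symmetry, it suffices to show that the transform $\Phi^t$
from $X$ to $Y$ with the same kernel satisfies $(*)$.

We use the duality theory of Ramis and Ruget \cite{RR}. A complex
space has a dualizing complex $\omega$. The functor
$\DD=\RR\sHom(-,\omega)$ is an anti-equivalence
$D^-_{coh}\to D^+_{coh}$ preserving $D^b_{coh}$, and
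$\RR\Hom(K,\omega)=\RR\Gamma(K)^*$ for $K\in D^-_{comp}$. For
$F\in D^b_{coh}(Y)$ and $G\in D^b_{comp}(X)$, the projection formula
gives natural isomorphisms
\begin{align*}
\RR\Hom(F,\Phi^{-1}\DD G)&=\RR\Gamma(X,\Phi F\otimes^\LL G)^*\\
&=\RR\Gamma(Y,F\otimes^\LL\Phi^tG)^*=\RR\Hom(F,\DD\Phi^tG).
\end{align*}
We get a natural map $\Phi^{-1}\DD G\to\DD\Phi^tG$. Its cone lies in
$D^+_{coh}(Y)$ and receives no non-zero map from $D^b_{coh}(Y)$. So
the cone has no lowest non-zero cohomology sheaf, and it vanishes.
Thus $\DD\Phi^t\simeq\Phi^{-1}\DD$, and $\Phi^t$ is fully faithful on
$D^b_{comp}(X)$.\epf

\subsection{Formal quantizations}\label{ss:formal}

Over a complete Noetherian local $\C$-algebra with residue field $\C$,
define quantizations and deformations of $P$ as compatible systems
over the Artinian quotients. A limit of contractible spaces is
contractible, so Theorem~\ref{thm:main} holds in this setting too.
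Over $\C[[\hbar]]$ we can express the result in terms of the
DQ-modules of Kashiwara and Schapira \cite{KS}. We write $\gr$ for
derived reduction modulo $\hbar$.

\punkt\label{cor:DQ} {\bf Corollary.} {\it Let $X$ and $Y$ be
manifolds, and let $P\in D^b_{coh}(X\times Y)$ have support proper
over $Y$ and satisfy $(*)$. Let $\cA_X$ be a DQ-algebroid with
trivialized reduction.
\begin{itemize}
\item[\bf(a)] There are a DQ-algebroid $\cA_Y$ with trivialized
reduction and a kernel $\cK\in D^b_{coh}(\cA_{X\times Y^{op}})$ with
$\gr\cK\simeq P$.
\item[\bf(b)] Suppose that $\supp P$ is proper over $X$. If
$\Phi:D^b_{coh}(Y)\to D^b_{coh}(X)$ is fully faithful, or an
equivalence, then so is
$\Phi_\cK:D^b_{coh}(\cA_Y)\to D^b_{coh}(\cA_X)$.
\end{itemize}}

\pf We use the following results of \cite[Sections~1.5, 1.6, 3.1
and~3.2]{KS}. Objects of $D^b_{coh}$ are cohomologically complete.
Completeness is preserved by homotopy limits and by $\RR\Hom(F,-)$,
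and $\gr$ is conservative on complete objects. A complete, bounded
below complex has coherent cohomology if its reduction does
(Theorem~1.6.4 there). Convolution commutes with $\gr$, and it
preserves coherence when supports are proper (Theorem~3.2.1 there).

Let $(F_n)$ be a tower of bounded coherent complexes over a
DQ-algebroid. Suppose there are compatible triangles
\begin{equation}\label{eq:tower}
E[1]\to\gr F_n\to E,
\end{equation}
with $E$ bounded and coherent, where the transition maps are zero on
$E[1]$ and the identity on $E$. By Nakayama's lemma the $F_n$ are
uniformly bounded. So $F=\op{holim}F_n$ is complete and bounded below,
and $\gr F=E$. Hence $F$ has coherent cohomology, and it is bounded by
Nakayama's lemma.

(a) Theorem~\ref{thm:main} gives a compatible system
$(\gb{Y}_n,\qu{P}_n)$ over the rings $\C[\hbar]/\hbar^n$. On a
coordinate polydisc $\cO_Y$ is acyclic. So objects, isomorphisms and
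lifts of the coordinates extend there from each order to the next. The
proof of Proposition~\ref{prop:star} then gives compatible
$\star$-products. Thus $\cA_Y=\varprojlim\gb{Y}_n$ is a DQ-algebroid.
The tower $(\qu{P}_n)$ satisfies \eqref{eq:tower} with $E=P$, and we
take $\cK=\op{holim}\qu{P}_n$.

(b) The map $\RR\Hom(F,G)\to\RR\Hom(\Phi_\cK F,\Phi_\cK G)$ is a map
of complete complexes, and its reduction is induced by $\Phi$. So
$\Phi_\cK$ is fully faithful if $\Phi$ is.

Suppose that $\Phi$ is an equivalence, and let
$G\in D^b_{coh}(\cA_X)$. The cone $G_n$ of $\hbar^n$ on $G$ is an
iterated extension of copies of $\gr G$. So the tower $(G_n)$ is the
image under $\Phi_\cK$ of a tower $(F_n)$. The latter satisfies
\eqref{eq:tower} with $E=\Phi^{-1}\gr G$. The natural map
$\Phi_\cK(\op{holim}F_n)\to\op{holim}G_n=G$ becomes an isomorphism
after applying $\gr$, so it is an isomorphism.\epf

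\end{document}
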